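\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Kohn--Sham ground states of molecules with gradient corrected exchange-correlation functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We solve a problem left open by Anantharaman and Canc\`es \cite{AC}: the existence of Kohn--Sham ground states in the generalized gradient approximation for more than two electrons. Under a convexity condition weaker than theirs, every neutral or positively charged molecule has a ground state. This holds for integer and for fractional occupation numbers, and a fraction of exact exchange is allowed. The ground state is a limit of ground states in large balls. Charge cannot escape in this limit, because moving it back into the Coulomb field of the remaining ion gains more than it costs to cut it out. The argument needs neither regularity nor decay of the orbitals. Without convexity, as for the Perdew--Burke--Ernzerhof functional, minimizing sequences still converge, along subsequences, to ground states of the convexified functional. For the unmodified Perdew--Burke--Ernzerhof exchange functional, which is not convex, we prove that the infimum is attained.
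\end{abstract}

\section{Introduction and main results}

The Kohn--Sham equations \cite{KS}
\begin{equation}\label{ks}
-\frac12\Delta\phi_i+\Big(V+\rho*\frac1{|x|}+v_{\rm xc}[\rho]\Big)\phi_i=\eps_i\phi_i\quad\text{in }\R^3,\qquad \rho=\sum_i\phi_i^2,
\end{equation}
underlie most electronic structure computations in chemistry and materials science. Here
\[
V(x)=-\sum_{j=1}^M\frac{Z_j}{|x-X_j|},\qquad Z_j>0,\qquad Z=\sum_{j=1}^MZ_j,
\]
is the potential of the nuclei. The $L^2$ scalar products of the orbitals $\phi_i$ are prescribed and the $\eps_i$ are Lagrange multipliers, so one is looking for normalized solutions of a Schr\"odinger system. The term $v_{\rm xc}$ is the derivative of an exchange-correlation energy. In the local density approximation (LDA) this energy is the integral of a function of $\rho$. Most computations use a generalized gradient approximation (GGA), such as those of Becke \cite{Becke} and of Perdew, Burke and Ernzerhof (PBE) \cite{PBE}, in which the integrand also depends on $\nabla\rho$. Then \eqref{ks} is a quasilinear system.

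\vskip0.1in
We work with the spin-unpolarized model, as in \cite{AC}. Let $n\in\N\cup\{\infty\}$ be the number of orbitals, let $\R^\infty$ stand for $\ell^2$, and let $H=H^1(\R^3;\R^n)$. For $\Phi=(\phi_i)\in H$ put $\rho=\rho_\Phi=|\Phi|^2$. The energy is
\begin{equation}\label{energy}
E(\Phi)=\frac12\int_{\R^3}|\nabla\Phi|^2dx+\int_{\R^3}V\rho\,dx+W(\Phi)+\int_{\R^3}h\Big(\rho,\frac12|\nabla\sqrt\rho|^2\Big)dx,
\end{equation}
where
\[
W(\Phi)=\frac12\iint_{\R^3\times\R^3}\frac{\rho(x)\rho(y)-\frac a2\big(\Phi(x)\cdot\Phi(y)\big)^2}{|x-y|}\,dx\,dy,\qquad 0\le a\le1.
\]
A pure GGA has $a=0$, and a hybrid functional has a fraction $a>0$ of exact exchange. Let $G(\Phi)=\big(\int\phi_i\phi_j\,dx\big)_{i,j}$ be the Gram matrix, a nonnegative trace class operator on $\R^n$. For a number of electrons $\la\in(0,\infty)$ with $\la\le 2n$, a \emph{ground state} is a minimizer for
\[
I=\inf_{S_\la}E,\qquad S_\la=\big\{\Phi\in H:\ G(\Phi)\le2,\ \|\Phi\|_2^2=\la\big\}.
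\]
If $\la=2n$, the constraint says that $\int\phi_i\phi_j\,dx=2\delta_{ij}$. This is the \emph{standard} Kohn--Sham model with $n$ electron pairs. If $n=\infty$, then $\frac12\sum_i|\phi_i\rangle\langle\phi_i|$ runs through all density matrices with finite kinetic energy and trace $\la/2$. This is the \emph{extended} model.

\vskip0.1in
One expects a ground state whenever $\la\le Z$. For the many-body Schr\"odinger operator this is due to Zhislin \cite{Zhislin}, for the Hartree--Fock model to Lieb and Simon \cite{LS} (see also Lions \cite{Lions87}), and for the reduced Hartree--Fock model to Solovej \cite{Solovej}. In these models, charge that escapes to infinity carries nonnegative energy. An exchange-correlation term destroys this property, since electrons can then form self-bound clusters far from the nuclei. In the LDA the difficulty was overcome with the concentration-compactness method \cite{Lions84}, by Le Bris \cite{LeBris} for the standard model and by Anantharaman and Canc\`es \cite{AC} for the extended model. Gontier \cite{Gontier} treated the local spin density approximation.

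\vskip0.1in
For the GGA the only existence theorem in $\R^3$ that we know of is also in \cite{AC}. It concerns two electrons, so that $n=1$ and \eqref{ks} is a scalar equation for $\sqrt\rho$. The strict binding inequality is deduced there from exponential decay of solutions, which rests on the theory of scalar quasilinear equations. That theory is not available for the system, and the case of several orbitals was left open in \cite{AC}.

\vskip0.1in
We solve this problem by an argument that resembles one of Bartsch, Qi and Zou \cite{BQZ}, from whom we take the setting of large balls. To find normalized solutions of a scalar equation with a potential, they solve it in large balls and decompose the solutions into profiles as the radius tends to infinity. An escaping profile is excluded by translating it: the effect of a slowly decaying potential is larger than the error made on a sphere separating the profile from the rest. For a fixed frequency this argument goes back to Cerami, Devillanova and Solimini \cite{CDS}. In our problem the slowly decaying potential is the field of the positive ion that an escaping profile leaves behind.

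The arguments differ in two ways. In \cite{BQZ} the error on the sphere is exponentially small by elliptic estimates. We choose instead the radius $R$ of the sphere by averaging, as in De Giorgi's slicing method, which gives only $o(1/R)$. Also, the translation in \cite{BQZ} is infinitesimal, and here the resulting force could be balanced by the repulsion of other profiles. We therefore move the profile all the way back to a distance of order $R$ from the nuclei. As in Zhislin's argument this gains a fixed multiple of $1/R$, which is just enough. The tails that are cut off need not be small on this scale. We keep them as separate pieces, and in this way the Gram matrix is preserved exactly.

\vskip0.1in
Set
\[
f(\rho,\xi)=\frac12|\xi|^2+h\Big(\rho,\frac12|\xi|^2\Big)\qquad\text{for }\rho\ge0,\ \xi\in\R^3.
\]
We use a growth condition and a convexity condition.
\begin{itemize}
\item[$(h_0)$] $h$ is continuous on $[0,\infty)^2$. There are $\theta\in[0,1)$, $q\in(1,\frac53)$, $C>0$, and for each $\eps>0$ a constant $C_\eps$, such that
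\[
-\theta\ka-\eps\rho-C_\eps\rho^q\le h(\rho,\ka)\le C\big(\ka+\rho^{4/3}\big).
\]
\item[$(h_1)$] $f(\rho,\cdot)$ is convex for every $\rho\ge0$.
\end{itemize}
We call $\Phi$ \emph{ordered} if $G(\Phi)$ is diagonal with nonincreasing entries. Any $\Phi$ can be ordered by expanding it in the eigenvectors of $G(\Phi)$ with positive eigenvalues and adding zero components if necessary. This changes neither the kernel $\Phi(x)\cdot\Phi(y)$, nor the energy, nor membership in $S_\la$. We begin with the problem in the ball $B_r=B(0,r)$,
\[
I_r=\inf\big\{E(\Phi):\ \Phi\in S_\la\cap H^1_0(B_r;\R^n)\big\}.
\]

\begin{thm}\label{ball}
If $(h_0)$ and $(h_1)$ hold, then $I_r$ is attained at an ordered $\Phi_r$ for every $r>0$, and $I_r\to I$ as $r\to\infty$.
\end{thm}

The main result is that no charge is lost in this limit.

\begin{thm}\label{main}
Let $(h_0)$ and $(h_1)$ hold, let $n\in\N\cup\{\infty\}$ and $0<\la\le\min\{Z,2n\}$. Then:
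\begin{itemize}
\item[\rm(i)] $E$ has a ground state in $S_\la$.
\item[\rm(ii)] Every ordered minimizing sequence has a subsequence that converges to a ground state, strongly in $L^2$ and weakly in $H^1$. This applies in particular to $\Phi_{r_k}$ for any $r_k\to\infty$.
\end{itemize}
\end{thm}

\begin{remark}\rm\label{rem}
a) The hypotheses of the two-electron theorem in \cite{AC} include
\[
h(0,\ka)=0,\qquad -C(\rho^{\be_-}+\rho^{\be_+})\le\partial_\rho h\le0,\qquad 1+\partial_\ka h+2\ka\,\partial^2_\ka h\ge0,
\]
with $0<\be_-\le\be_+<\frac23$. The first two imply $(h_0)$ and the third implies $(h_1)$. So Theorem \ref{main} extends that result to any number of electrons, in both models. The further assumptions of \cite{AC}, that $1+\partial_\ka h$ lies between two positive constants and that $h$ is sufficiently negative near the origin, are not needed.

b) Gradient corrected exchange functionals have the form
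\begin{equation}\label{exch}
h_{\rm x}(\rho,\ka)=-A\rho^{4/3}F\big(B\ka\rho^{-5/3}\big),\qquad A,B>0.
\end{equation}
Condition $(h_0)$ holds if $F$ is continuous and $F(z)=o(\sqrt z)$ as $z\to\infty$, as for Becke's functional. It also holds for the full PBE functional, for which $|h|\le C\rho^{4/3}$. However, $(h_1)$ fails at low densities for \eqref{exch} whenever $F$ is bounded and not constant. Indeed, $\rho^{-4/3}f(\rho,\rho^{5/6}\xi)\to-AF(B|\xi|^2/2)$ as $\rho\to0$, and a bounded convex function on $\R^3$ is constant.
\end{remark}

In view of b) it is important to know what remains true without $(h_1)$. Let $\bar f(\rho,\cdot)$ be the convex envelope of $f(\rho,\cdot)$. It is radial, so $\bar f(\rho,\xi)=\frac12|\xi|^2+\bar h(\rho,\frac12|\xi|^2)$ for some function $\bar h$. Let $\bar E$ be the functional \eqref{energy} with $\bar h$ in place of $h$.

\begin{thm}\label{relax}
Let $(h_0)$ hold, let $n\in\N\cup\{\infty\}$ and $0<\la\le\min\{Z,2n\}$. Then $I=\min_{S_\la}\bar E$, and every ordered minimizing sequence for $E$ has a subsequence that converges in $L^2$ to a minimizer of $\bar E$ on $S_\la$.
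\end{thm}

Thus attainment can fail only because of fine oscillations of the density. The next condition excludes them without requiring $(h_1)$.
\begin{itemize}
\item[$(h_2)$] $h$ is continuous on $[0,\infty)^2$ and $h(0,\cdot)=0$. On $(0,\infty)\times[0,\infty)$ it is of class $C^2$, with $|\partial_\rho h|\le C\rho^{1/3}$ and $\partial_\ka^2h>0$. Moreover, $\det D^2h<0$ at all points where $\partial_\ka h=-1$.
\end{itemize}

\begin{thm}\label{pbe}
Let $(h_2)$ hold, let $n<\infty$ and $0<\la\le\min\{Z,2n\}$. Then $E$ has a ground state in $S_\la$. Condition $(h_2)$ is satisfied by the PBE exchange functional, that is, by \eqref{exch} with
\begin{equation}\label{F}
F(z)=1+\frac{z}{1+z/\gamma},\qquad\gamma=0.804,
\end{equation}
for all $A,B>0$. It remains satisfied if one adds a concave local term $h_{\rm c}(\rho)$ with $h_{\rm c}\in C[0,\infty)\cap C^2(0,\infty)$, $h_{\rm c}(0)=0$ and $|h_{\rm c}'|\le C\rho^{1/3}$.
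\end{thm}

\begin{remark}\rm
a) By Remark \ref{rem} b), Theorem \ref{pbe} is not covered by \cite{AC} even for two electrons. Its proof perturbs a relaxed minimizer by small cones at points of differentiability. This device comes from the theory of nonconvex scalar integrals; see \cite{Cellina,Friesecke,CP}.

b) We do not know whether $I$ is attained when the gradient dependent PBE correlation is added to the PBE exchange. For that functional we prove only Theorem \ref{relax}.
\end{remark}

Section 2 contains the semicontinuity and gluing lemmas and the proof of Theorem \ref{ball}. In Section 3 we rule out the loss of charge and prove Theorems \ref{main}, \ref{relax} and \ref{pbe}.

\section{Ground states in large balls}

From now on $(h_0)$ is assumed. It implies $h(0,0)=0$. Integrals without a domain are over $\R^3$, and we put $n_0=\lceil\la/2\rceil\le n$. The functional \eqref{energy} without the term $\int V\rho$ is denoted by $E^\infty$. It is translation invariant.

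\subsection{Semicontinuity and compactness}

For $\Phi\in H$ the function $u=|\Phi|$ belongs to $H^1(\R^3)$. Almost everywhere, $\nabla u=u^{-1}\sum_i\phi_i\nabla\phi_i$ on $\{u>0\}$, while $\nabla u$ and $\nabla\Phi$ vanish on $\{u=0\}$. Let $P(v)$ be the orthogonal projection of $\R^n$ onto $v^\perp$. The local part of the energy has the density
\begin{equation}\label{split}
e_\Phi:=\frac12|\nabla\Phi|^2+h\Big(\rho,\frac12|\nabla u|^2\Big)=\frac12|P(\Phi)\nabla\Phi|^2+f(u^2,\nabla u).
\end{equation}
Where $u$ is locally bounded away from zero we write $\Phi=u\om$, and then $|P(\Phi)\nabla\Phi|^2=u^2|\nabla\om|^2$. Since $|\nabla u|\le|\nabla\Phi|$, condition $(h_0)$ gives
\begin{equation}\label{bounds}
\frac{1-\theta}2|\nabla\Phi|^2-\eps\rho-C_\eps\rho^q\le e_\Phi\le C\big(|\nabla\Phi|^2+\rho^{4/3}\big).
\end{equation}
In particular
\begin{equation}\label{nu}
|e_\Phi|\le C\nu_\Phi,\qquad\text{where}\quad\nu_\Phi:=|\nabla\Phi|^2+\rho+\rho^{5/3}.
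\end{equation}
The numerator in $W$ lies between $0$ and $\rho(x)\rho(y)$. By Hardy's inequality,
\begin{equation}\label{hardy}
\int\frac{|\Phi(y)|^2}{|x-y|^2}dy\le4\|\nabla\Phi\|_2^2,\qquad
\int\frac{|\Phi(y)||\Psi(y)|}{|x-y|}dy\le2\|\nabla\Phi\|_2\|\Psi\|_2\qquad\text{for all }x.
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(i)] $E$ and $E^\infty$ are continuous on $H$, and $E(\Phi)\ge\frac{1-\theta}4\|\nabla\Phi\|_2^2-C$ on $S_\la$.
\item[\rm(ii)] Suppose that $(h_1)$ holds. If $\{\Phi_k\}$ is bounded in $H$ and $\Phi_k\to\Phi$ in $L^2$, then $E(\Phi)\le\liminf_kE(\Phi_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{hardy}, the terms $\int V\rho$ and $W$ are Lipschitz continuous for the $L^2$ distance on bounded subsets of $H$. So for continuity and semicontinuity only $\int e_\Phi$ has to be considered.

(i) If $\Phi_k\to\Phi$ in $H$, then along a subsequence $\Phi_k$ and $\nabla\Phi_k$ converge a.e. Hence $\nabla|\Phi_k|\to\nabla|\Phi|$ a.e.; on $\{\Phi=0\}$ this follows from $|\nabla|\Phi_k||\le|\nabla\Phi_k|\to0$. Since $\nu_{\Phi_k}\to\nu_\Phi$ in $L^1$, \eqref{nu} and dominated convergence give $\int e_{\Phi_k}\to\int e_\Phi$. The lower bound follows from \eqref{bounds}, \eqref{hardy} and the Gagliardo--Nirenberg inequality $\int\rho^q\le C\|\nabla\Phi\|_2^{3(q-1)}$ on $S_\la$, because $3(q-1)<2$.

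(ii) After passing to a subsequence that realizes the lower limit, we may assume $\Phi_k\to\Phi$ a.e. We treat the two terms in \eqref{split} separately. The field $\Xi=P(\Phi)\nabla\Phi$ vanishes a.e.\ on $\{\Phi=0\}$, and $P$ is continuous away from $0$. Hence $P(\Phi_k)\Xi\to\Xi$ in $L^2$, and
\[
\int P(\Phi_k)\nabla\Phi_k\cdot\Xi=\int\nabla\Phi_k\cdot P(\Phi_k)\Xi\ \longrightarrow\ \|\Xi\|_2^2 .
\]
Therefore $\|\Xi\|_2\le\liminf_k\|P(\Phi_k)\nabla\Phi_k\|_2$.

Next, $u_k=|\Phi_k|$ converges to $u=|\Phi|$ weakly in $H^1$ and strongly in $L^2\cap L^{2q}$. The integrand $f(u^2,\xi)+u^2+C_1|u|^{2q}$ is continuous, nonnegative and convex in $\xi$. The integral of such a function over a ball is weakly lower semicontinuous in $H^1$ \cite[Chapter 3]{Dacorogna}. Taking the supremum over all balls we obtain $\int f(u^2,\nabla u)\le\liminf_k\int f(u_k^2,\nabla u_k)$.
\end{proof}

\begin{lemma}\label{compact}
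Let $\{\Phi_k\}$ be ordered and bounded in $H$, and suppose that $\sup_k\int_{|x|>R}\rho_{\Phi_k}\to0$ as $R\to\infty$. Then a subsequence converges in $L^2(\R^3;\R^n)$.
\end{lemma}

\begin{proof}
Each component is relatively compact in $L^2$ by Rellich's theorem, which settles the case $n<\infty$. Let $n=\infty$ and $\eps>0$. Choose a cube $Q$ with $\int_{\R^3\setminus Q}\rho_{\Phi_k}\le\eps$ for all $k$. Let $\Pi$ be the orthogonal projection of $L^2(\R^3)$ onto the span of the Neumann eigenfunctions of $Q$, extended by zero, with eigenvalues at most $1/\eps$. Let $K$ be its rank. The components $\phi_{k,i}$ of $\Phi_k$ are orthogonal and have nonincreasing norms, so Ky Fan's principle gives $\sum_i\|\Pi\phi_{k,i}\|_2^2\le\sum_{i\le K}\|\phi_{k,i}\|_2^2$. Consequently
\[
\sum_{i>K}\|\phi_{k,i}\|_2^2\le\sum_i\|(1-\Pi)\phi_{k,i}\|_2^2\le\eps+\eps\|\nabla\Phi_k\|_2^2 .
\]
Thus the tails in $i$ are uniformly small, and a diagonal argument applies.
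\end{proof}

\subsection{Proof of Theorem \ref{ball}}

If $\Psi,\Psi'\in H$ have disjoint supports, then $G(\Psi+\Psi')=G(\Psi)+G(\Psi')$ and
\begin{equation}\label{disjoint}
E(\Psi+\Psi')\le E(\Psi)+E^\infty(\Psi')+\int\Big(V+\rho_\Psi*\frac1{|x|}\Big)\rho_{\Psi'}.
\end{equation}
The dilation $\Psi_R(x)=R^{-3/2}\Psi(x/R)$ has the same Gram matrix as $\Psi$. By \eqref{bounds},
\begin{equation}\label{dilate}
E^\infty\big(\sqrt\be\,\Psi_R\big)\le C_\Psi\Big(\frac\be{R^2}+\frac{\be^{4/3}}R\Big)\qquad\text{for }0<\be\le1,\ R>0.
\end{equation}

\begin{lemma}\label{glue}
We have $I_r\to I$ as $r\to\infty$. If $\Psi^0,\dots,\Psi^l\in H$, $l\ge0$, satisfy
\begin{equation}\label{adm}
\sum_{j=0}^lG(\Psi^j)\le2\qquad\text{and}\qquad\sum_{j=0}^l\|\Psi^j\|_2^2\le\la,
\end{equation}
then
\begin{equation}\label{sub}
I\le E(\Psi^0)+\sum_{j=1}^lE^\infty(\Psi^j).
\end{equation}
\end{lemma}

\begin{proof}
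The function $r\mapsto I_r$ is nonincreasing and $I_r\ge I$. It is enough to prove \eqref{sub} with $\lim_rI_r$ on the left, because the case $l=0$ then gives $\lim_rI_r\le I$.

Multiplication by a cut-off function with values in $[0,1]$ preserves \eqref{adm}. By Lemma \ref{basic} (i) we may therefore assume that all $\Psi^j$ have compact support. Let $G=\sum_jG(\Psi^j)$, and let $e_1,\dots,e_{n_0}$ be orthonormal eigenvectors of $G$ with eigenvalues $g_i$. Since $\sum_{i\le n_0}(2-g_i)\ge\la-\tr G\ge0$, there are $b_i\in[0,2-g_i]$ with $\sum_ib_i=\la-\tr G$. Take $\psi_1,\dots,\psi_{n_0}\in C_c^\infty(\R^3)$ orthonormal in $L^2$ and set $\Psi^{l+1}=\sum_i\sqrt{b_i}\,\psi_ie_i$. Given $\eps>0$, a dilation achieves $E^\infty(\Psi^{l+1})\le\eps$, by \eqref{dilate}.

For $y\in\R^3$ with $|y|$ large, the terms of $\Phi=\sum_{j=0}^{l+1}\Psi^j(\cdot-jy)$ have disjoint compact supports. Hence $\Phi\in S_\la$, and repeated use of \eqref{disjoint} yields
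\[
\lim_{r\to\infty}I_r\le E(\Phi)\le E(\Psi^0)+\sum_{j=1}^lE^\infty(\Psi^j)+\eps+\frac C{|y|}.
\]
Now let $|y|\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ball}]
An ordered minimizing sequence for $I_r$ is bounded by Lemma \ref{basic} (i). By Lemma \ref{compact} a subsequence converges in $L^2$. The Gram matrices then converge in trace norm, so the limit is ordered and lies in $S_\la\cap H_0^1(B_r;\R^n)$. It is a minimizer by Lemma \ref{basic} (ii). The convergence $I_r\to I$ is part of Lemma \ref{glue}.
\end{proof}

\section{Ground states in $\R^3$}

In this section $\la\le Z$.

\subsection{Proof of Theorem \ref{main}}

For $z\in\R^3$ and $R\ge1$ let
\[
A(z,R)=\{x:\ R\le|x-z|\le R+1\},\qquad A_R=A(0,R).
\]
With $\vartheta(x)=\frac\pi2\min\{1,(|x-z|-R)_+\}$, we call $\Phi^{\rm in}=\Phi\cos\vartheta$ and $\Phi^{\rm out}=\Phi\sin\vartheta$ the inner and outer parts obtained by \emph{cutting $\Phi$ along $A(z,R)$}.

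\begin{lemma}\label{cut}
We have $G(\Phi^{\rm in})+G(\Phi^{\rm out})=G(\Phi)$ and
\[
E^\infty(\Phi^{\rm in})+E^\infty(\Phi^{\rm out})\le E^\infty(\Phi)+C_*\int_{A(z,R)}\nu_\Phi,
\]
where $C_*$ depends only on $h$.
\end{lemma}

\begin{proof}
The identity follows from $\cos^2\vartheta+\sin^2\vartheta=1$. The integrand of $W(\Phi^{\rm in})+W(\Phi^{\rm out})$ is the nonnegative integrand of $W(\Phi)$ multiplied by
\[
\cos^2\vartheta(x)\cos^2\vartheta(y)+\sin^2\vartheta(x)\sin^2\vartheta(y)\le1.
\]
Outside $A(z,R)$ we have $e_{\Phi^{\rm in}}+e_{\Phi^{\rm out}}=e_\Phi$. In $A(z,R)$ each of these three densities is bounded in absolute value by $C\nu_\Phi$, by \eqref{nu} and $|\nabla\vartheta|\le\pi/2$.
\end{proof}

If $\nu$ is a finite measure on $\R^3$, then $\sum_{R\in\N}\nu(A_R)\le2\nu(\R^3)$. As the harmonic series diverges,
\begin{equation}\label{good}
\liminf_{R\to\infty}R\,\nu(A_R)=0.
\end{equation}
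This takes the place of exponential decay in the following lemma, which does not use $(h_1)$.

\begin{lemma}\label{tight}
Let $\Phi_k\in S_\la$ satisfy $E(\Phi_k)\to I$. Then a subsequence of $\rho_k=\rho_{\Phi_k}$ converges in $L^1(\R^3)$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H$. Hence $\sqrt{\rho_k}$ is bounded in $H^1$ and the measures $\nu_k=\nu_{\Phi_k}dx$ have bounded mass. Along a subsequence, $\rho_k\to\rho^0$ in $L^1_{\rm loc}$ and $\nu_k$ converges vaguely to a finite measure $\nu^0$. In particular $\limsup_k\nu_k(A_R)\le\nu^0(A_R)$ for each $R$. It suffices to show that $\al:=\int\rho^0$ equals $\la$. Suppose that $\al<\la$, and fix $\al'\in(\al,\la)$.

We first estimate the attraction of the ion. Since $\al'<Z$, there is $K>4$ with
\[
\delta:=\frac Z{K+3}-\frac{\al'}{K-4}>0.
\]
Let $R\ge1+2\max_j|X_j|$ and choose a point $y_R$ with $|y_R|=KR$. The points of $\overline B(y_R,2R)$ have distance at most $(K+3)R$ from each nucleus and at least $(K-4)R$ from $\overline B_{2R}$. Thus \eqref{disjoint} gives
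\begin{equation}\label{gain}
E(\Psi+\Psi')\le E(\Psi)+E^\infty(\Psi')-\frac\delta R\|\Psi'\|_2^2
\end{equation}
whenever $\Psi$ is supported in $\overline B_{2R}$, $\|\Psi\|_2^2\le\al'$, and $\Psi'$ is supported in $\overline B(y_R,2R)$.

Next, cut $\Phi_k$ along $A_R$ into an inner part $\Phi_k^0$ and an outer part $\Phi'_k$. For large $k$, \eqref{gain} applies with $\Psi=\Phi^0_k$. Since $|V(x)|\le2Z/|x|$ for $|x|\ge R$, we have for every $S>R$
\[
\int_{|x|>R}|V|\rho_k\le\frac{2Z}R\int_{R<|x|<S}\rho_k+\frac{2Z\la}S.
\]
Letting $k\to\infty$ and then $S\to\infty$, and using Lemma \ref{cut}, we find
\begin{equation}\label{first}
\limsup_{k\to\infty}\big(E(\Phi^0_k)+E^\infty(\Phi_k')\big)\le I+\eta(R),\qquad
\eta(R):=C_*\nu^0(A_R)+\frac{2Z}R\int_{|x|>R}\rho^0.
\end{equation}
Note that $\Phi'_k=\Phi_k$ outside $B_{R+1}$. The missing charge either contains a profile or spreads out, according to the value of
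\[
d=\lim_{S\to\infty}\ \limsup_{k\to\infty}\ \sup_{|z|\ge S}\int_{B(z,1)}\rho_k .
\]

{\bf Case 1:} $d>0$. Along a further subsequence, chosen independently of $R$, there are points $z_k$ with $|z_k|\to\infty$ and $\int_{B(z_k,1)}\rho_k\ge d/2$, and the measures $\nu_k(\cdot+z_k)$ converge vaguely to a finite measure $\nu^1$. Cut $\Phi_k'$ along $A(z_k,R)$ into an inner part $\Phi^1_k$ and an outer part $\Phi^2_k$. For large $k$ we have $\Phi'_k=\Phi_k$ in $B(z_k,R+2)$. So $\|\Phi_k^1\|_2^2\ge d/2$, and Lemma \ref{cut} and \eqref{first} give
\[
\limsup_{k\to\infty}\big(E(\Phi^0_k)+E^\infty(\Phi_k^1)+E^\infty(\Phi_k^2)\big)\le I+\eta(R)+C_*\nu^1(A_R).
\]
We move the profile from $z_k$ to $y_R$ by setting $\Psi'_k=\Phi^1_k(\cdot+z_k-y_R)$. Then
\[
G(\Phi_k^0+\Psi'_k)+G(\Phi_k^2)=G(\Phi_k),
\]
so Lemma \ref{glue} and \eqref{gain} imply
\[
I\le E(\Phi^0_k+\Psi_k')+E^\infty(\Phi_k^2)\le E(\Phi^0_k)+E^\infty(\Phi_k^1)+E^\infty(\Phi_k^2)-\frac{\delta d}{2R}.
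\]
Letting $k\to\infty$ we obtain
\[
\frac{\delta d}2\le C_*R\,(\nu^0+\nu^1)(A_R)+2Z\int_{|x|>R}\rho^0
\]
for all large $R$. This contradicts \eqref{good}.

\vskip0.1in
{\bf Case 2:} $d=0$. For $S>R+1$, cut $\Phi'_k$ along $A_S$ into an inner part $\Phi_k^1$ and an outer part $\Phi^2_k$. On a unit cube $Q$ the inequalities of H\"older and Sobolev give
\[
\int_Q\rho_k^{5/3}\le C\Big(\int_Q\rho_k\Big)^{2/3}\|\sqrt{\rho_k}\|^2_{H^1(Q)}.
\]
As in \cite{Lions84}, we sum over the lattice cubes that meet $\{|x|>S\}$ and interpolate with the $L^1$ bound. Since $d=0$, this shows that $\limsup_k\int_{|x|>S}\rho_k^q\to0$ as $S\to\infty$. By \eqref{bounds} and $W\ge0$,
\[
E^\infty(\Phi^2_k)\ge-\eps\la-C_\eps\int_{|x|>S}\rho_k^q\qquad\text{for every }\eps>0.
\]
Also $\nu^0(A_S)\to0$ as $S\to\infty$. Hence Lemma \ref{cut} and \eqref{first} yield
\begin{equation}\label{second}
\limsup_{S\to\infty}\ \limsup_{k\to\infty}\big(E(\Phi^0_k)+E^\infty(\Phi_k^1)\big)\le I+\eta(R).
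\end{equation}

For large $k$ the operator $G(\Phi^0_k)+G(\Phi^1_k)\le2$ has trace at most $\int_{B_{S+1}}\rho_k\le\al'$. It therefore has a unit eigenvector $e_k$ with eigenvalue at most $\al'/n_0<2$. Fix $\psi\in C_c^\infty(B_1)$ with $\|\psi\|_2=1$, let $0<\be\le\min\{1,\la-\al',2-\al'/n_0\}$, and set
\[
\Psi'_k(x)=\sqrt\be\,R^{-3/2}\psi\Big(\frac{x-y_R}R\Big)e_k .
\]
The pair $\Phi^0_k+\Psi'_k$, $\Phi^1_k$ satisfies \eqref{adm}. By Lemma \ref{glue}, \eqref{gain} and \eqref{dilate},
\[
I\le E(\Phi^0_k)+E^\infty(\Phi_k^1)+C\Big(\frac\be{R^2}+\frac{\be^{4/3}}R\Big)-\frac{\delta\be}R,
\]
where $C$ depends only on $\psi$ and $h$. Together with \eqref{second} this gives
\[
\delta\be\le R\,\eta(R)+\frac{C\be}R+C\be^{4/3}.
\]
By \eqref{good}, $\liminf_{R\to\infty}R\,\eta(R)=0$. Thus $\delta\be\le C\be^{4/3}$, which is false for small $\be$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
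Let $\{\Phi_k\}$ be an ordered minimizing sequence. By Theorem \ref{ball}, $\{\Phi_{r_k}\}$ is an example. Lemmas \ref{basic} (i), \ref{tight} and \ref{compact} provide a subsequence that converges strongly in $L^2$ and weakly in $H^1$. Its limit $\Phi$ belongs to $S_\la$, and $E(\Phi)\le I$ by Lemma \ref{basic} (ii).
\end{proof}

\subsection{Proof of Theorem \ref{relax}}

\begin{lemma}\label{env}
The function $\bar h$ satisfies $(h_0)$ and $(h_1)$, and $\inf_{S_\la}\bar E=I$.
\end{lemma}

\begin{proof}
The lower bound for $f$ given by $(h_0)$ is convex in $\xi$, and $\bar f\le f$. So $\bar h$ inherits both bounds. The function $\bar f$ is upper semicontinuous, because it is the infimum of the continuous functions $\sum_it_if(\rho,\xi+\xi_i)$ over all finite convex combinations with $\sum_it_i\xi_i=0$. The Legendre transform $f^*(\rho,\zeta)$ is continuous, because $f$ is continuous and grows quadratically in $\xi$, locally uniformly in $\rho$. Hence $\bar f(\rho,\xi)=\sup_\zeta(\zeta\cdot\xi-f^*(\rho,\zeta))$ is also lower semicontinuous. This proves $(h_0)$, and $(h_1)$ holds by definition.

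Clearly $\inf_{S_\la}\bar E\le I$. The set $\mathcal U=\{\Psi\in H:\ \|G(\Psi)\|<2,\ \|\Psi\|_2^2<\la\}$ is open and its closure contains $S_\la$. Since $\bar E$ is continuous, it remains to prove that $I\le\bar E(\Psi)$ for smooth, compactly supported $\Psi\in\mathcal U$.

Let $u=|\Psi|$, $\Omega=\{u>0\}$, $Q=(-\frac12,\frac12)^3$ and $\eps\in(0,1)$. For scalar functions the convex and quasiconvex envelopes coincide \cite[Chapters 5 and 6]{Dacorogna}, that is,
\[
\bar f(\rho,\xi)=\inf\Big\{\int_Qf(\rho,\xi+\nabla\varphi):\ \varphi\in W_0^{1,\infty}(Q)\Big\}.
\]
For $x_0\in\Omega$ choose $\varphi$ that realizes this infimum at $(u(x_0)^2,\nabla u(x_0))$ up to $\eps/2$. For all small $s>0$, the function $v=u+s\varphi((\cdot-x_0)/s)$ on the cube $Q'=x_0+sQ\Subset\Omega$ satisfies
\[
|v-u|\le\eps u\qquad\text{and}\qquad\int_{Q'}f(v^2,\nabla v)\le\int_{Q'}\big(\bar f(u^2,\nabla u)+\eps\big).
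\]
By Vitali's covering theorem, finitely many disjoint cubes of this kind cover $\Omega$ up to a set of measure $\eps$. Define $\Psi_\eps=(v/u)\Psi$ on these cubes and $\Psi_\eps=\Psi$ elsewhere.

The integrands of $\int|P(\Psi)\nabla\Psi|^2$, $\int V\rho$ and $W$ change by factors $1+O(\eps)$. The function $(f-\bar f)(u^2,\nabla u)$ is bounded, and it vanishes a.e.\ outside $\Omega$. So \eqref{split} gives $E(\Psi_\eps)\le\bar E(\Psi)+C_\Psi\eps$. Moreover $G(\Psi_\eps)\le(1+\eps)^2G(\Psi)$, so $\Psi_\eps\in\mathcal U$ for small $\eps$. Lemma \ref{glue} then yields $I\le E(\Psi_\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{relax}]
By Lemma \ref{env} and $\bar E\le E$, a minimizing sequence for $E$ is minimizing for $\bar E$. Now apply Theorem \ref{main} to $\bar E$.
\end{proof}

\subsection{Proof of Theorem \ref{pbe}}

Here $n<\infty$ and $(h_2)$ holds. Then $|h|\le C\rho^{4/3}$, so $(h_0)$ holds and $|\bar h|\le C\rho^{4/3}$.

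For $\rho>0$ the function $g(\rho,\ka)=\ka+h(\rho,\ka)$ is strictly convex in $\ka$ and tends to infinity with $\ka$. Let $\ka_0(\rho)\ge0$ be its minimum point and $m(\rho)=g(\rho,\ka_0(\rho))$. Then
\begin{equation}\label{flat}
\bar f(\rho,\xi)=\min_{\ka\ge|\xi|^2/2}g(\rho,\ka)=
\begin{cases}
m(\rho)&\text{if }\frac12|\xi|^2\le\ka_0(\rho),\\
f(\rho,\xi)&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the right-hand side is a convex nondecreasing function of $|\xi|^2$ and lies below $f$. Where it differs from $f$, it is a convex combination of values of $f$ on the sphere $\frac12|\xi|^2=\ka_0(\rho)$.

The set $J=\{\rho>0:\ka_0(\rho)>0\}=\{\rho>0:\partial_\ka h(\rho,0)<-1\}$ is open. On $J$ we have $\partial_\ka h(\rho,\ka_0(\rho))=-1$. By the implicit function theorem $\ka_0\in C^1(J)$, $m\in C^2(J)$ and
\begin{equation}\label{concave}
m''(\rho)=\frac{\det D^2h}{\partial_\ka^2h}\big(\rho,\ka_0(\rho)\big)<0\qquad\text{for }\rho\in J.
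\end{equation}

Fix a minimizer $\Phi$ of $\bar E$ on $S_\la$, given by Theorem \ref{relax}, and put $u=|\Phi|$, $\rho=u^2$. We shall show that $\nabla u$ avoids the interior of the flat part of $\bar f$. First we replace the constraint by a penalty. Below, $|\cdot|$ denotes the trace norm of a matrix.

\begin{lemma}\label{penalty}
For every bounded set $\mathcal B\subset H$ there is $C>0$ such that
\[
\bar E(\Phi)\le\bar E(\Psi)+C|G(\Psi)-G(\Phi)|\qquad\text{for all }\Psi\in\mathcal B.
\]
\end{lemma}

\begin{proof}
Let $s=\big(1+|G(\Psi)-G(\Phi)|/\min\{2,\la\}\big)^{-1}$. Then $\sqrt s\,\Psi$ satisfies \eqref{adm} with $l=0$, so $\bar E(\Phi)\le\bar E(\sqrt s\,\Psi)$ by Lemma \ref{glue} applied to $\bar E$. The first formula in \eqref{flat} and $|\partial_\rho h|\le C\rho^{1/3}$ show that
\[
\bar f(s\varrho,\sqrt s\,\xi)\le\bar f(s\varrho,\xi)\le\bar f(\varrho,\xi)+C(1-s)\varrho^{4/3}\qquad\text{for all }\varrho\ge0,\ \xi\in\R^3.
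\]
Neither $W$ nor $\int|P(\Psi)\nabla\Psi|^2$ increases when $\Psi$ is multiplied by $\sqrt s$. Therefore
\[
\bar E(\sqrt s\,\Psi)\le\bar E(\Psi)+(1-s)\int\big(|V|\rho_\Psi+C\rho_\Psi^{4/3}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{reg}
Let $\mathcal O_0=\R^3\setminus\{X_1,\dots,X_M\}$. For every $p<\infty$ we have $\Phi\in W^{1,p}_{\rm loc}(\mathcal O_0)$. On the open set $\mathcal O=\{x\in\mathcal O_0:u(x)>0\}$ the map $\om=\Phi/u$ belongs to $W^{2,p}_{\rm loc}$.
\end{lemma}

\begin{proof}
Consider small balls $B=B(x,r)$ in a fixed compact subset of $\mathcal O_0$. Let $\Psi\in H$ be harmonic in $B$ and equal to $\Phi$ outside $B$. These maps form a bounded subset of $H$. Since the integrand of $W$ is nonnegative, \eqref{hardy} gives $W(\Psi)-W(\Phi)\le C\int_B|\Psi|^2$. By Lemma \ref{penalty} and $|\bar h|\le C\rho^{4/3}$,
\[
Y:=\int_B|\nabla(\Phi-\Psi)|^2=\int_B\big(|\nabla\Phi|^2-|\nabla\Psi|^2\big)\le C\int_B\big(1+|\Phi|^{8/3}+|\Phi-\Psi|^{8/3}\big).
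\]
The inequalities of H\"older and Sobolev bound the last term by $Cr^{5/3}Y^{4/3}$. As $Y\le\|\nabla\Phi\|_2^2$, this can be absorbed for small $r$. Hence
\begin{equation}\label{almost}
Y\le C\int_B\big(1+|\Phi|^{8/3}\big).
\end{equation}

We use the following iteration lemma \cite[Chapter III, Lemma 2.1]{Giaquinta}. If $\varphi\ge0$ is nondecreasing and $\varphi(s)\le C(s/r)^{b}\varphi(r)+Cr^{b'}$ for $0<s\le r\le r_0$, where $0<b'<b$, then $\varphi(s)\le C'(1+\varphi(r_0))s^{b'}$, with $C'$ depending only on $C,b,b',r_0$.

Since $\Phi\in L^6$, \eqref{almost} gives $Y\le Cr^{5/3}$. Comparison with the harmonic map $\Psi$ yields
\[
\int_{B(x,s)}|\nabla\Phi|^2\le C\Big(\frac sr\Big)^3\int_{B(x,r)}|\nabla\Phi|^2+Cr^{5/3}.
\]
Thus $\int_{B(x,s)}|\nabla\Phi|^2\le Cs^{5/3}$, and $\Phi\in C^{0,1/3}_{\rm loc}(\mathcal O_0)$ by Morrey's theorem. Now \eqref{almost} improves to $Y\le Cr^3$. Writing $(\cdot)_s$ for the mean over $B(x,s)$, we obtain in the same way
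\[
\int_{B(x,s)}|\nabla\Phi-(\nabla\Phi)_s|^2\le C\Big(\frac sr\Big)^5\int_{B(x,r)}|\nabla\Phi-(\nabla\Phi)_r|^2+Cr^3 .
\]
So the left-hand side is at most $Cs^3$, that is, $\nabla\Phi$ has locally bounded mean oscillation. The John--Nirenberg inequality gives $\nabla\Phi\in L^p_{\rm loc}(\mathcal O_0)$ for all $p<\infty$.

Next let $\zeta\in C_c^\infty(\mathcal O;\R^n)$ be supported in a fixed compact set. For small $|t|$ let $\om_t=(\om+t\zeta)/|\om+t\zeta|$, and replace $\Phi$ by $u\om_t$ in $\mathcal O$. The density does not change. The Gram matrix and, by \eqref{hardy}, the term $W$ change by at most $C|t|\|\zeta\|_1$. Lemma \ref{penalty} and \eqref{split} therefore give
\[
\int_{\mathcal O}\rho\big(|\nabla\om_t|^2-|\nabla\om|^2\big)\ge-C|t|\|\zeta\|_1 .
\]
Dividing by $t$ and letting $t\to0^\pm$ we find
\[
\Big|\int_{\mathcal O}\rho\big(\nabla\om\cdot\nabla\zeta-|\nabla\om|^2\,\om\cdot\zeta\big)\Big|\le C\|\zeta\|_1 .
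\]
This means that $\operatorname{div}(\rho\nabla\om)+\rho|\nabla\om|^2\om\in L^\infty_{\rm loc}(\mathcal O)$. In $\mathcal O$ the function $\rho$ is continuous and positive, and $\nabla\rho,\nabla\om\in L^p_{\rm loc}$ for all $p<\infty$. Hence $\Delta\om\in L^p_{\rm loc}(\mathcal O)$ for all $p<\infty$, and the Calder\'on--Zygmund estimate completes the proof.
\end{proof}

\begin{lemma}\label{null}
The set $D=\{x\in\mathcal O:\ \frac12|\nabla u(x)|^2<\ka_0(\rho(x))\}$ has measure zero.
\end{lemma}

\begin{proof}
The set $D$ lies in the open set $\mathcal O_1=\{x\in\mathcal O:\rho(x)\in J\}$. On $\mathcal O_1$ define
\[
U=\rho*\frac1{|x|}-\frac a2\sum_{i,j}\om_i\om_j\Big((\phi_i\phi_j)*\frac1{|x|}\Big),\qquad
b=\frac12|\nabla\om|^2+V+U+m'(\rho),
\]
and let $L=(b,\om\otimes\om)$, a map with values in $\R^{1+n^2}$. The convolutions are Lipschitz continuous by \eqref{hardy}. By Lemma \ref{reg}, $u$ and $L$ belong to $W^{1,4}_{\rm loc}(\mathcal O_1)$. They are therefore differentiable a.e.\ in the classical sense, and the classical and weak gradients agree a.e.

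Suppose that $D$ has positive measure. Then it contains infinitely many such points. Among them we find distinct points $x_1,\dots,x_l$, $l\ge1$, and nonzero numbers $c_j$ with
\begin{equation}\label{dependent}
\sum_{j=1}^lc_jL(x_j)=0 .
\end{equation}
Choose $\tau>0$ such that $\frac12(|\nabla u(x_j)|+\tau)^2<\ka_0(\rho(x_j))$ for all $j$. Let $T_j(x)=u(x_j)+\nabla u(x_j)\cdot(x-x_j)$. Fix disjoint balls $B^j\Subset\mathcal O_1$ centered at $x_j$ in which $|u-T_j|\le\frac\tau2|x-x_j|$. For small $r_j>0$ define in $B^j$
\[
v=\begin{cases}
\max\big\{u,\ T_j+\tau(r_j-|x-x_j|)\big\}&\text{if }c_j>0,\\
\min\big\{u,\ T_j-\tau(r_j-|x-x_j|)\big\}&\text{if }c_j<0,
\end{cases}
\]
and put $v=u$ outside these balls. In $B^j$ we have $v=u$ for $|x-x_j|\ge2r_j$, so $v\in H^1(\R^3)$. Let $\sigma=v^2-u^2$. Since $u$ is differentiable at $x_j$,
\begin{equation}\label{cone}
\sigma(x)=2\operatorname{sign}(c_j)\,u(x_j)\,\tau\,(r_j-|x-x_j|)_++o(r_j)\qquad\text{uniformly in }B(x_j,2r_j).
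\end{equation}
In particular $\int_{B^j}\sigma$ is a continuous function of $r_j$, has the sign of $c_j$, and is asymptotic to a nonzero multiple of $r_j^4$. For small $t>0$ we can thus choose each $r_j$, comparable to $t$, so that $\int_{B^j}\sigma=c_jt^4$.

The leading term in \eqref{cone} is radial about $x_j$, so $\int_{B^j}(x-x_j)\sigma=o(t^5)$. As $L$ is differentiable at $x_j$, it follows that $\int_{B^j}L\sigma=c_jt^4L(x_j)+o(t^5)$. From \eqref{dependent} and \eqref{cone} we conclude that, for some $c>0$,
\begin{equation}\label{orders}
\int L\sigma=o(t^5),\qquad\int\sigma^2\ge ct^5,\qquad\iint\frac{|\sigma(x)||\sigma(y)|}{|x-y|}\,dx\,dy=O(t^7).
\end{equation}

Let $\Psi=v\om$ in $\bigcup_jB^j$ and $\Psi=\Phi$ elsewhere. These maps are bounded in $H$ as $t\to0$. Almost everywhere on $\{v\ne u\}\cap B^j$ we have $|\nabla v|\le|\nabla u(x_j)|+\tau$. For small $t$, \eqref{flat} therefore gives $\bar f(v^2,\nabla v)=m(\rho+\sigma)$ on this set, whereas $\bar f(u^2,\nabla u)\ge m(\rho)$. On $\{v=u\}$ the gradients agree a.e. By \eqref{concave} there is $c'>0$ with
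\[
\int\big(\bar f(v^2,\nabla v)-\bar f(u^2,\nabla u)\big)\le\int_{\{v\neq u\}}\big(m(\rho+\sigma)-m(\rho)\big)\le\int m'(\rho)\sigma-c'\int\sigma^2 .
\]
For fixed $\om$ the term $W$ is quadratic in the density, so $W(\Psi)-W(\Phi)=\int U\sigma+O(t^7)$. The remaining terms of the energy are linear in the density. Using \eqref{split} and \eqref{orders} we obtain
\[
\bar E(\Psi)-\bar E(\Phi)\le\int b\sigma-c'\int\sigma^2+O(t^7)\le-cc't^5+o(t^5).
\]
On the other hand, $G(\Psi)-G(\Phi)=\int\sigma\,\om\otimes\om=o(t^5)$. For small $t$ this contradicts Lemma \ref{penalty}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{pbe}]
By Lemma \ref{null} and \eqref{flat}, $\bar f(u^2,\nabla u)=f(u^2,\nabla u)$ a.e.\ in $\{u>0\}$. Both sides vanish a.e.\ in $\{u=0\}$. Hence $E(\Phi)=\bar E(\Phi)=I$, and $\Phi$ is a ground state.

It remains to check $(h_2)$ for $h=h_{\rm x}+h_{\rm c}$, with $F$ as in \eqref{F} and $h_{\rm c}$ possibly zero. We have
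\[
1\le F\le1+\gamma,\qquad0\le zF'(z)=\frac z{(1+z/\gamma)^2}\le\frac\gamma4,\qquad F''<0.
\]
With $z=B\ka\rho^{-5/3}$ this gives $\partial^2_\ka h>0$ and
\[
|\partial_\rho h_{\rm x}|=A\rho^{1/3}\Big|\frac43F(z)-\frac53zF'(z)\Big|\le C\rho^{1/3}.
\]
Suppose that $\partial_\ka h=-1$ at $(\rho,\ka)$. Then $\partial_\ka g=0$ and $\ka=A\rho^{4/3}zF'(z)$ at this point. Along the curve $s\mapsto\big(s,\ka(s/\rho)^{5/3}\big)$ the variable $z$ is constant, and the second derivative of $g$ at $s=\rho$ is
\[
\frac{10}9\ka\rho^{-2}-\frac49A\rho^{-2/3}F(z)+h_{\rm c}''(\rho)\le\frac29A\rho^{-2/3}\big(5zF'(z)-2F(z)\big)<0,
\]
because $5\gamma/4<2$. Since $\partial_\ka g=0$, this number is the value of the quadratic form $D^2g=D^2h$ on the tangent vector of the curve. Together with $\partial^2_\ka h>0$ this shows that $D^2h$ is indefinite, so $\det D^2h<0$.
\end{proof}

\end{document}
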